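\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Trd}{{\rm Trd}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Pfister decompositions of trace forms]{Pfister decompositions of
trace forms of central simple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a central simple algebra of degree $n$ over a field of
characteristic not two in which $-1$ is a square. For $n=4$, Rost, Serre and
Tignol proved that the trace form of $A$ is Witt equivalent to the sum of a
$2$--fold and a $4$--fold Pfister form. We prove that a decomposition into
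Pfister forms of distinct dimensions exists for all algebras of degree $n$ if
and only if $8$ does not divide $n$. For the generic algebra of degree
$2^s\geq 8$, every decomposition into scaled Pfister forms, of any dimensions,
has at least $6(2^s-2)/(s^3+5s+6)$ terms.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic different from two in which $-1$ is a
square; all fields below contain $k$. An $r$--fold Pfister form is a quadratic
form
$$
\pf{a_1,\ldots,a_r}\,=\,\qf{1,a_1}\otimes\cdots\otimes\qf{1,a_r}\, ,
\qquad r\geq 0\, ,
$$
and a \emph{scaled} Pfister form is a nonzero scalar multiple of one. Let $A$
be a central simple algebra of degree $n$ over a field $K$. Its trace form is
$q_A(x)=\Trd_A(x^2)$. The Clifford invariant of $q_A$ is known in every degree
\cite{LM}, \cite{Ti}. For $n=4$, a theorem of Rost, Serre and Tignol
\cite{RST} describes the whole Witt class:
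\begin{equation}\label{rst}
q_A\,=\,\pi_2+\pi_4\,\in\, W(K)\, ,
\end{equation}
where $\pi_r$ is an $r$--fold Pfister form. The algebra is cyclic exactly when
$\pi_4$ is hyperbolic.

If a Witt class is a sum of Pfister forms of distinct dimensions, then the
summands are uniquely determined. A formula like \eqref{rst} in degree $n$
would therefore attach to each algebra a sequence of symbols, which would be
cohomological invariants of ${\rm PGL}_n$ and would determine the trace form.
As far as we know, it has remained undecided whether such a formula holds in
degree $8$, and no lower bound has been recorded for the number of Pfister
forms needed in general. We determine the degrees in which the formula exists,
and we give a lower bound that is almost linear in the $2$--part of $n$.

\begin{thm}\label{main}
Write $n=2^sm$ with $m$ odd. If $s\leq 2$, the trace form of every central
simple algebra of degree $n$ is Witt equivalent to a sum of Pfister forms of
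distinct dimensions.

Suppose that $s\geq 3$. Let $U$ be the generic division algebra of degree $n$
over $k$, with center $Z$, and let $Z'/Z$ be an extension of odd degree. If
$$
q_U\otimes Z'\,=\,\phi_1+\cdots+\phi_\ell\,\in\, W(Z')\, ,
$$
where the $\phi_i$ are scaled Pfister forms, then
\begin{enumerate}
\item[(a)] two of the $\phi_i$ have the same dimension, and
\item[(b)] $\ell\,\geq\, 6(2^s-2)/(s^3+5s+6)$.
\end{enumerate}
\end{thm}

Here is an outline of the argument. The trace form of a crossed product with
group $G=(\Z/2)^s$ is an orthogonal sum of forms $q_g$ indexed by $g\in G$. For
a sufficiently generic crossed product, these span a space of dimension at
least $2^s-2$ modulo the fourth power of the fundamental ideal. To exclude a
linear relation, we specialize to an algebra $B\otimes {\rm M}_2$ whose maximal
subfield is ramified at a discrete valuation. The inertia group is chosen so
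that the supposed relation has a nonzero residue. We then twist the crossed
product by $s$ indeterminates, which turns the $q_g$ into the residue forms of
a single trace form. Modulo the same ideal, the residue forms of a scaled
Pfister form span a space of dimension only $O(s^3)$.

The first assertion of Theorem \ref{main} is an immediate consequence of
\cite{RST}; the new part is the case $s\geq 3$. Generic crossed products go
back to Snider \cite{Sn}, and we use them in the form given in \cite{LRRS}. The
twist by indeterminates is that of Amitsur and Saltman \cite{AS}. Lower bounds
for the number of Pfister forms of one \emph{fixed} dimension needed to write a
Witt class were obtained in \cite{PST} and \cite{BRV}, and the idea of counting
in a group ring appears in \cite{PST}. In Theorem \ref{main} the dimensions are
arbitrary.

\section{Components of the trace form}\label{se2}

We begin by fixing conventions and recalling some standard facts.

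\begin{enumerate}
\item Since $-1$ is a square, $W(K)$ is an $\F_2$--algebra. Its fundamental
ideal is $I(K)$, and $\overline{I}^r(K)=I^r(K)/I^{r+1}(K)$. By the
Arason--Pfister theorem \cite[Ch.~X, \S5]{La}, a scaled $r$--fold Pfister form
that is nonzero in $W(K)$ is nonzero in $\overline{I}^r(K)$.

\item For $r=2,3$ we have the Clifford and Arason invariants
$$
e_r\,:\,\overline{I}^r(K)\,\longrightarrow\, H^r(K,\Z/2)\, ,\qquad
\pf{a_1,\ldots,a_r}\,\longmapsto\,(a_1)\cup\cdots\cup(a_r)
$$
(see \cite{Ar}). We identify $H^2(K,\Z/2)$ with the $2$--torsion of $\Br(K)$.
Restriction on $H^r(-,\Z/2)$ is injective for purely transcendental extensions
and for extensions of odd degree.

\item Put $G=(\Z/2)^s$, written additively. The coordinates of $g\in G$ are
$g_1,\ldots,g_s\in\{0,1\}$.

\item A $G$--crossed product over $F$ is an algebra
$$
A\,=\,\bigoplus_{g\in G}Mx_g\, ,\qquad x_gy\,=\,g(y)x_g\, ,\qquad
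x_gx_h\,=\,c(g,h)x_{g+h}\, ,
$$
where $M/F$ is a Galois field extension with group $G$, $y\in M$, and $c$ is a
normalized $2$--cocycle with values in $M^*$. We regard the grading as part of
the structure.

\item The reduced trace is $\Tr_{M/F}$ on $M$ and is zero on $Mx_g$ for
$g\neq 0$. As $G$ has exponent two, the subspaces $Mx_g$ are mutually
orthogonal for $q_A$. Let $q_g=q_g(A)$ be the restriction of $q_A$ to $Mx_g$,
and put
$$
p_g\,=\,p_g(A)\,=\,q_g+q_0\,\in\, W(F)\, .
$$
Thus $p_0=0$. If $M=F(\sqrt{a_1},\ldots,\sqrt{a_s})$, then
$q_0=\qf{2^s}\pf{a_1,\ldots,a_s}$.
\end{enumerate}

\begin{lem}\label{clifford}
Let $A$ be a $G$--crossed product over $F$, and let $g\neq 0$. There are
$a,d\in F^*$ such that
$$
p_g\,\equiv\,\pf{a,d} \pmod{I^3(F)}\qquad\text{and}\qquad
(a,d)\,=\,2^{s-1}[A]\,\in\,\Br(F)\, .
$$
\end{lem}

\begin{proof}
Let $M^g$ be the fixed field of $g$, and choose $a\in F^*$ with
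$M=M^g(\sqrt a)$. The element $b=x_g^2$ lies in $M^g$. For $y,z\in M^g$,
$$
\bigl((y+z\sqrt a)x_g\bigr)^2\,=\,b(y^2-az^2)\, .
$$
Write $T_b$ for the form $y\mapsto\Tr_{M^g/F}(by^2)$. Then
$q_g=\qf{2}\pf{a}T_b$, and similarly $q_0=\qf{2}\pf{a}T_1$. Put
$d=N_{M^g/F}(b)$. Since $\det T_b=d\cdot\det T_1$, we have
$T_b+T_1\equiv\pf{d}$ modulo $I^2(F)$. This gives the congruence.

The centralizer of $M^g$ in $A$ is the quaternion algebra $(a,b)$ over $M^g$,
so this algebra represents the restriction of $[A]$ to $M^g$. Taking the
corestriction and using the projection formula, we get $2^{s-1}[A]=(a,d)$.
\end{proof}

The next lemma is a case of \cite[Theorem 3.5 and Remark 3.6]{LRRS}. We recall
the proof because we need to keep track of the grading.

\begin{lem}\label{generic}
Let $s\geq 2$. There is a $G$--crossed product $A_0$, over a field $F_0$, with
the following properties.
\begin{enumerate}
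\item[(i)] The class $[A_0]\in\Br(F_0)$ has order $2^s$.
\item[(ii)] For every $G$--crossed product $A'$ over a field $F'$, there are a
purely transcendental extension $F''/F'$, an embedding
$F_0\hookrightarrow F''$, and an isomorphism of graded algebras
$A_0\otimes_{F_0}F''\cong A'\otimes_{F'}F''$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P_\bullet\to\Z$ be the normalized bar resolution of $G$, and let
$N\subset P_1$ be the image of $P_2$. As $N$ is the cokernel of $P_3\to P_2$, a
normalized $2$--cocycle with values in a $G$--module is the same thing as a
$G$--homomorphism from $N$ to that module. For $g\neq0$, the boundary of
$[g|g]$ is $[g]+g[g]$, whose stabilizer is $\{0,g\}$. Hence $G$ acts faithfully
on $N$. Let $k(N)$ be the fraction field of the group algebra $k[N]$, and put
$F_0=k(N)^G$. Define $A_0$ by the cocycle $c$ corresponding to the inclusion
$N\subset k(N)^*$.

The exact sequence $0\to N\to P_1\to P_0\to\Z\to0$ shows that $H^2(G,N)$ is
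cyclic of order $2^s$, generated by $c$. The ring $k[N]$ is factorial, with
unit group $k^*\times N$. Therefore $k(N)^*/(k^*\times N)$ is a permutation
module, and its $H^1$ vanishes. It follows that $H^2(G,N)$ injects into
$H^2(G,k(N)^*)$, which proves (i).

Let $A'$ be given by $M'/F'$ and $c':N\to M'^*$. Let $M''$ be the fraction
field of $M'[P_1]$, with the diagonal action of $G$. Since $G$ permutes a basis
of $P_1$, Galois descent shows that $F''=M''^G$ is purely transcendental over
$F'$. The monomials $c'(\nu)\nu$, for $\nu\in N$, are linearly independent, so
$\nu\mapsto c'(\nu)\nu$ extends to an equivariant embedding
$k(N)\hookrightarrow M''$. Through it, $A_0\otimes F''$ becomes the crossed
product of $M''/F''$ with cocycle $c'c$. Now $c$ is a coboundary in
$P_1\subset M''^*$, so rescaling the generators $x_g$ gives the isomorphism in
(ii).
\end{proof}

\begin{lem}\label{independent}
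Let $s\geq3$. There is a $G$--crossed product $A$, over a field $F$, such that
$2^{s-1}[A]=0$, all the $q_g$ lie in $I^3(F)$, and
$$
e_3\Bigl(\sum_{g\in C}p_g\Bigr)\,\neq\,0
$$
for every nonempty proper subset $C$ of $G\setminus\{0\}$.
\end{lem}

\begin{proof}
Take $A_0$ as in Lemma \ref{generic}. By Lemma \ref{clifford}, the class
$2^{s-1}[A_0]$ is represented by a quaternion algebra. Let $X$ be its conic,
and set $F=F_0(X)$ and $A=A_0\otimes F$. This is a $G$--crossed product because
$F_0$ is algebraically closed in $F$. We have $2^{s-1}[A]=0$, so Lemma
\ref{clifford} gives $p_g\in I^3(F)$. As $q_0\in I^s(F)$, all the $q_g$ lie in
$I^3(F)$.

Given $C$, choose a nonzero $\gamma\in G$ such that $C\setminus\{\gamma\}$ has
an odd number of elements: take $\gamma\in C$ if $|C|$ is even, and
$\gamma\notin C$ otherwise. Write $G=G'\oplus\{0,\gamma\}$, and let
$g\mapsto\overline g$ be the projection to $G'$. Lemma \ref{generic}(i),
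applied to $G'$, provides a $G'$--crossed product $B$ over a field $F_1$ with
$$
\beta\,:=\,2^{s-2}[B]\,\neq\,0\, .
$$
Let $F'=F_1(u)$, where $u$ is an indeterminate. View the split quaternion
algebra
$$
Q\,=\,F'(\sqrt u)\oplus F'(\sqrt u)\,x_\gamma\, ,\qquad x_\gamma^2=1\, ,
$$
as a crossed product with group $\{0,\gamma\}$. Both components of its trace
form are isometric to $\qf{2}\pf{u}$. Then $A'=B\otimes_{F_1}Q$ is a
$G$--crossed product over $F'$, and
$$
p_g(A')\,=\,\qf{2}\pf{u}\,p_{\overline g}(B)\, .
$$
This is zero for $g=\gamma$. For $g\notin\{0,\gamma\}$ its Arason invariant is
$(u)\cup\beta$, by Lemma \ref{clifford} applied to $B$. Our choice of $\gamma$
thus yields
\begin{equation}\label{ramified}
e_3\Bigl(\sum_{g\in C}p_g(A')\Bigr)\,=\,(u)\cup\beta\, .
\end{equation}
The residue of this class at $u=0$ is $\beta$, so the class is nonzero.

Apply Lemma \ref{generic}(ii) to $A'$. Since $2^{s-1}[A']=0$, the conic $X$ has
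a point over $F''$. Hence $F''(X)$ is a purely transcendental extension of
$F'$, and it contains $F$. Over this field $A$ and $A'$ are isomorphic as
graded algebras, so the image of $e_3(\sum_{g\in C}p_g(A))$ is the restriction
of \eqref{ramified}. This restriction is nonzero by (2).
\end{proof}

\section{Proof of Theorem \ref{main}}

First let $s\leq2$. An algebra of degree $n$ is a tensor product
$A_1\otimes A_2$, with factors of degrees $2^s$ and $m$, and its trace form is
$q_{A_1}q_{A_2}$. The algebra $A_2$ splits over an extension of odd degree,
over which its trace form is Witt equivalent to $m\qf{1}=\qf{1}$. By Springer's
theorem \cite[Ch.~VII, \S2]{La}, we have $q_{A_2}=\qf{1}$ already in the Witt
ring of the ground field. For $s=0$ there is nothing more to prove. For $s=1$
and $A_1=(a,b)$, we have
$$
q_{A_1}\,=\,\qf{2}\pf{a,b}\,=\,\pf{a,b}+\pf{2,a,b}\, .
$$
For $s=2$ we use \eqref{rst}. From now on $s\geq3$.

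Let $A$, $F$ and $q_g$ be as in Lemma \ref{independent}, and let $c$ be the
cocycle of $A$. Put $K=F(t_1,\ldots,t_s)$ and $t^g=\prod_it_i^{g_i}$. The
function
$$
\tau(g,h)\,=\,\prod_i t_i^{g_ih_i}
$$
is a normalized $2$--cocycle with $\tau(g,g)=t^g$. Let $D$ be the $G$--crossed
product over $K$ with cocycle $c\tau$. Its trace form is
\begin{equation}\label{q}
q\,=\,\sum_{g\in G}\qf{t^g}\,q_g\, ,
\end{equation}
and ${\rm M}_m(D)$ has the same trace form up to Witt equivalence.

The generic division algebra specializes rationally to every central simple
algebra of its degree \cite[Example 2.6]{LRRS}. In our case this means that
there are indeterminates $z=(z_1,\ldots,z_d)$ and an embedding
$Z\hookrightarrow K(z)$ such that
$$
U\otimes_ZK(z)\,\cong\,{\rm M}_m(D)\otimes_KK(z)\, .
$$
Embed $K(z)$ in $\widehat K=F(z)((t_1))\cdots((t_s))$. The algebra
$Z'\otimes_Z\widehat K$ has odd dimension over $\widehat K$, so one of its
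residue fields has odd degree over $\widehat K$. Over that field $q_U$ becomes
Witt equivalent to $q$. The theorem is thereby reduced to the next assertion.

\medskip
\noindent\textbf{Statement A.}\, \textit{Let $L/\widehat K$ be an extension of
odd degree. If $q=\phi_1+\cdots+\phi_\ell$ in $W(L)$, with scaled Pfister forms
$\phi_i$, then {\rm (a)} and {\rm (b)} of Theorem \ref{main} hold.}
\medskip

We first describe the scaled Pfister forms over $L$, and then deduce (b) and
(a) in turn.

\medskip
\noindent\underline{Step $1$}:\, The field $L$ is complete for a discrete
valuation, with odd ramification index and odd residue degree over
$\widehat K$. In particular $t_s$ has odd value, and the residue field is an
odd degree extension of $F(z)((t_1))\cdots((t_{s-1}))$. Repeating this $s$
times, we arrive at an extension $E/F(z)$ of odd degree. Springer's theorem on
complete fields \cite[Ch.~VI, \S1]{La}, applied at each stage, gives
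\begin{equation}\label{springer}
L^*/L^{*2}\,=\,E^*/E^{*2}\times\{t^g\}_{g\in G}\, ,\qquad
W(L)\,=\,\bigoplus_{g\in G}W(E)\,\qf{t^g}\, .
\end{equation}
The coefficients of $q$ in this decomposition are the restrictions of the $q_g$
to $E$, for which we keep the same notation. By (2) of Section \ref{se2} and
Lemma \ref{independent},
\begin{equation}\label{nonzero}
\sum_{g\in C}p_g\,\notin\, I^4(E)\qquad\text{whenever}\qquad
\emptyset\neq C\subsetneq G\setminus\{0\}\, .
\end{equation}

Put $\xi_i=\pf{t_i}$. Then $\xi_i^2=0$, the squarefree monomials in the $\xi_i$
form a basis of $W(L)$ over $W(E)$, and the ideal $I(L)$ is generated by $I(E)$
and the $\xi_i$. Hence
\begin{equation}\label{graded}
\overline I^r(L)\,=\,\bigoplus_{j}\,\overline I^{r-j}(E)\otimes
{\textstyle\bigwedge^j}G\, ,
\end{equation}
where $\xi_i$ corresponds to the $i$--th basis vector of $G$. We call $j$ the
\emph{exterior degree}.

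Let $\phi$ be a scaled $r$--fold Pfister form over $L$. Using
$\pf{a,b}\cong\pf{a,ab}$ to perform row operations on its slots, we can write
\begin{equation}\label{normal}
\phi\,=\,\qf{t^{v_0}}\,\psi\,\pf{u_1t^{v_1},\ldots,u_jt^{v_j}}\, .
\end{equation}
Here $\psi$ is a scaled $(r-j)$--fold Pfister form over $E$, the $u_i$ are in
$E^*$, the $v_i$ are in $G$, and $v_1,\ldots,v_j$ are linearly independent. In
particular $j\leq s$. The class of $\phi$ in \eqref{graded} has no component of
exterior degree greater than $j$, and its component of exterior degree $j$ is
\begin{equation}\label{top}
\overline\psi\otimes v_1\wedge\cdots\wedge v_j\, .
\end{equation}
If $\phi\neq0$ in $W(L)$, then $\psi\neq 0$ in $W(E)$, and \eqref{top} is
nonzero by (1) of Section \ref{se2}.

\medskip
\noindent\underline{Step $2$}:\, Every nonzero coefficient of the form
\eqref{normal} in the decomposition \eqref{springer} equals
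$$
\psi\prod_{i\in J}\qf{u_i}\,=\,\psi\prod_{i\in J}\bigl(1+\pf{u_i}\bigr)
$$
for some $J\subset\{1,\ldots,j\}$. Modulo $I^4(E)$, this is a sum of elements
$\psi\prod_{i\in J'}\pf{u_i}$ with $|J'|\leq3$. So the coefficients of one
scaled Pfister form span a subspace of $W(E)/I^4(E)$ of dimension at most
$$
1+s+\binom s2+\binom s3\,=\,\frac{s^3+5s+6}{6}\, .
$$
The span of the coefficients of $q$ contains the $2^s-1$ classes $p_g$ with
$g\neq 0$. By \eqref{nonzero} they satisfy at most one nontrivial linear
relation modulo $I^4(E)$. Consequently
$$
2^s-2\,\leq\,\ell\cdot\frac{s^3+5s+6}{6}\, ,
$$
which is (b).

\medskip
\noindent\underline{Step $3$}:\, Suppose that the dimensions of the $\phi_i$
are distinct. After renumbering, $q=\sum_{r\geq0}\phi_r$, where $\phi_r$ is
either zero or a scaled $r$--fold Pfister form. Put
$$
\rho\,=\,\sum_{g\in G}q_g\, ,\qquad \rho_i\,=\,\sum_{g\,:\,g_i=1}q_g\, .
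$$
All the $q_g$ lie in $I^3(E)$, and $\qf{t^g}\equiv1+\sum_ig_i\xi_i$ modulo
$I^2(L)$. Thus \eqref{q} gives
\begin{equation}\label{expansion}
q\,\equiv\,\rho+\sum_{i=1}^s\rho_i\xi_i\pmod{I^5(L)}\, .
\end{equation}
In particular $q\in I^3(L)$. By (1) of Section \ref{se2}, the classes $\phi_0$,
$\phi_1$ and $\phi_2$ vanish one after the other.

It follows that $\phi_3\equiv\rho$ modulo $I^4(L)$, so the class of $\phi_3$
has no component of positive exterior degree. By \eqref{normal} and
\eqref{top}, we have $\phi_3=\qf{t^h}\psi$ for some $h\in G$ and some
$\psi\in I^3(E)$, possibly zero. Substituting in \eqref{expansion}, we get
$$
\phi_4\,\equiv\,(\rho+\psi)+\sum_{i=1}^s(\rho_i+h_i\psi)\,\xi_i
\pmod{I^5(L)}\, .
$$
So the class of $\phi_4$ has no component of exterior degree two or more. By
\eqref{top} again, its component of exterior degree one is a pure tensor
$\overline{\psi'}\otimes h'$, possibly zero. Comparing coefficients,
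$$
\overline{\rho_i}\,=\,h_i\,\overline\psi+h'_i\,\overline{\psi'}
\,\in\,\overline I^3(E)\qquad(1\leq i\leq s)\, .
$$
Since $s\geq3$, the classes $\overline{\rho_i}$ satisfy a nontrivial relation
$\sum_i\lambda_i\overline{\rho_i}=0$ with $\lambda_i\in\F_2$. Let $C$ be the
set of $g\in G$ with $\sum_i\lambda_ig_i=1$ in $\F_2$. It has $2^{s-1}$
elements, so it is a nonempty proper subset of $G\setminus\{0\}$ of even
cardinality. Therefore
$$
\sum_{g\in C}p_g\,=\,\sum_{g\in C}q_g\,=\,\sum_i\lambda_i\rho_i\,\in\,I^4(E)\, ,
$$
contradicting \eqref{nonzero}. This establishes (a). Statement A and Theorem
\ref{main} follow. \qed

\begin{rmk}
Statement A applies directly to the algebra $D$. As $\tau^2$ is the coboundary
of $g\mapsto t^g$, the exponent of $D$ divides $2^{s-1}$. So in degree $8$ the
analogue of \eqref{rst} fails even among algebras of exponent dividing $4$.

By \eqref{rst}, an algebra of degree $2^s$ that is a tensor product of algebras
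of degrees $2$ and $4$ needs at most $2^{s/2}$ scaled Pfister forms. For large
$s$ this is far below the bound (b). We have not determined the exact number
for the generic algebra of degree $2^s$; it lies between the bound (b) and
$4^s$.
\end{rmk}

\end{document}
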